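\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cj}{\overline}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}

\title{A short proof of the integral representation\\ for weighted Bergman polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the polynomials $p_n$ that are orthonormal over the unit disk $\D$ for the weight
\[
w(z)=|v(z)|^2\prod_{k=1}^s\left|\frac{z-a_k}{1-\cj{a}_kz}\right|^{m_k},\quad m_k>-2,\ |a_k|<1,
\]
with $v$ analytic and zero-free on $\cj{\D}$. Mi\~na-D\'iaz represented $p_n$ by a contour integral whose integrand is explicit up to a factor $1+H_n$, where $H_n=O(1/n)$. We give a short, self-contained proof of his theorem. The factor $1+H_n$ is a normalized Cauchy transform of $p_nw$. The representation is then a restatement of the reproducing property of the Bergman kernel, and the bound on $H_n$ follows from the Cauchy--Schwarz inequality.
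\end{abstract}

\section{Introduction}

Write $\D$ for the open unit disk, $\T$ for its boundary, and $\sigma$ for area measure normalized by $\sigma(\D)=1$. Throughout the paper,
\begin{align}\label{weight}
w(z)=|v(z)|^2h(z),\qquad h(z)=\prod_{k=1}^s\left|\frac{z-a_k}{1-\cj{a}_kz}\right|^{m_k},\quad s\geq 0.
\end{align}
Here $a_1,\ldots,a_s$ are distinct points of $\D$, each $m_k$ lies in $(-2,\infty)\setminus\{0\}$, and $v$ is analytic and zero-free on $\cj{\D}$, with $v(0)>0$. Empty products equal $1$. For functions in $L^2(w\,d\sigma)$, analytic or not, we put
\[
\langle f,g\rangle_w:=\int_\D f\cj{g}\,w\,d\sigma,\qquad \|f\|_w:=\sqrt{\langle f,f\rangle_w},
\]
and likewise for $h$. The Bergman polynomials of $w$ are determined by
\[
p_n(z)=\gamma_nz^n+\cdots,\quad \gamma_n>0,\qquad \langle p_n,p_m\rangle_w=\delta_{n,m}.
\]

Mi\~na-D\'iaz \cite{MD} proved that $p_n$ is given by a contour integral from which its large $n$ behavior can be read off, even deep inside the disk (Theorem \ref{main} below). His theorem is an analogue for area measure of results of Mart\'inez-Finkelshtein, McLaughlin and Saff \cite{MMS} on the unit circle, and a related representation for domains with corners was later found in \cite{MW}. The asymptotic formulas of Suetin \cite{Suetin}, Hedenmalm and Wennman \cite{HW}, and H\"ubner \cite{Hubner} allow more general weights and domains, but they describe $p_n$ only outside the domain or in a shrinking neighborhood of its boundary.

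The only earlier proof of Theorem \ref{main} that we know of is the original one. It expands the reproducing kernel in the $p_k$ and integrates the expansion over $\T$, which calls for a version of Walsh's maximal convergence theorem. The outcome is an infinite triangular system for the $p_k$. After the asymptotics of $\gamma_n$ have been established, this system is solved by a double recursion, whose convergence has to be proved. That gives an error of order $n^{-1/2}$, which a second pass through the argument improves to $n^{-1}$.

The proof given here needs none of these steps. We define the error term by a closed formula, namely \eqref{defH}. One residue then gives the representation (Proposition \ref{inversion}). The Taylor coefficients of the error term are multiples of the inner products of $p_n$ with Faber polynomials $F_k$, $k>n$. They are small because $F_k$ is close to an explicit function that is exactly orthogonal to all polynomials of lower degree (Lemma \ref{approx}).

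Several ingredients come from earlier work. The idea of recovering $p_n$ from the kernel, the choice of the $F_k$, and the use of the identity $w|v^*|^2=1$ on $\T$ (with $v^*$ defined below) are taken from \cite{MD}. Expressing planar orthogonality as the vanishing of a Cauchy transform to high order is the basis of the $\cj{\partial}$-problem of Its and Takhtajan \cite{IT}. In the unweighted case, inner products of Bergman and Faber polynomials were studied through the Grunsky matrix by Beckermann and Stylianopoulos \cite{BS}, and approximate orthogonality on a boundary layer is central to \cite{HW} and \cite{Hubner}. Our contribution is the formula \eqref{defH} and the direct argument that it makes possible.

\section{Statement of results}

We keep the notation of \cite{MD}:
\[
q(z):=\prod_{k=1}^s(z-a_k),\qquad q^*(z):=\prod_{k=1}^s(1-\cj{a}_kz),\qquad v^*(z):=\frac{1}{\cj{v(1/\cj{z})}}.
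\]
Let $\rho_w\in[0,1)$ be the reciprocal of the radius of convergence of the Maclaurin series of $1/(vq^*)$. The reflection of this function in $\T$ is $z^sv^*/q$, so $v^*/q$ and $v^*$ continue analytically to $|z|>\rho_w$.

Let $A^2_h$ be the space of analytic functions $f$ in $\D$ with $\|f\|_h<\infty$. The weight $h$ is integrable, and it lies between two positive constants near $\T$. Hence $A^2_h$ is the ordinary Bergman space with an equivalent norm. In particular, the polynomials are dense in it, and it has a reproducing kernel $K_h(z,t)=\cj{K_h(t,z)}$, analytic in $z$ and $\cj{t}$:
\begin{align}\label{reproducing}
f(z)=\int_\D f(t)K_h(z,t)h(t)\,d\sigma(t),\quad f\in A^2_h,\ z\in\D.
\end{align}
Set
\[
L(z,\zeta):=\zeta^{-2}K_h(z,1/\cj{\zeta}),\quad |z|<1<|\zeta|.
\]
By Lemma \ref{kernel} below, $q(\zeta)L(z,\zeta)$ continues analytically to all $\zeta\neq z$. The product $v^*L=(v^*/q)(qL)$ is therefore analytic in $|\zeta|>\max\{\rho_w,|z|\}$, and this gives a meaning to the integral in the next statement.

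\begin{theorem}[Mi\~na-D\'iaz {\cite[Thm. 2.1]{MD}}]\label{main}
There are functions $H_n$, $n\geq 0$, analytic in $\D$ and with $H_n(0)=0$, that have the following properties.
\begin{enumerate}
\item[i)] As $n\to\infty$, $H_n=O(1/n)$ uniformly on each compact subset of $\D$.
\item[ii)] Whenever $\rho_w<r<1$ and $|z|<r$,
\begin{align}\label{representation}
v(0)\gamma_np_n(z)=\frac{1}{2\pi i\,v(z)}\int_{|\zeta|=r}(vv^*)(\zeta)L(z,\zeta)\zeta^{n+1}(1+H_n(\zeta))\,d\zeta.
\end{align}
\end{enumerate}
\end{theorem}

We prove the theorem with $H_n$ defined by
\begin{align}\label{defH}
1+H_n(\zeta):=\frac{v(0)\gamma_n\,\Phi_n(\zeta)}{\zeta^nv(\zeta)},
\end{align}
where $\Phi_n$ is the Cauchy transform
\begin{align}\label{defPhi}
\Phi_n(\zeta):=\int_\D\frac{p_n(t)w(t)}{1-\zeta\cj{t}}\,d\sigma(t)=\sum_{k=0}^\infty\langle p_n,z^k\rangle_w\,\zeta^k,\quad \zeta\in\D.
\end{align}
Part i) is obtained in the more precise form
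\begin{align}\label{boundH}
|H_n(\zeta)|\leq\frac{C}{n+1}\cdot\frac{|\zeta|}{1-|\zeta|},\quad \zeta\in\D,\ n\geq 0,
\end{align}
with $C$ depending only on $w$. The proof occupies Sections \ref{seckernel}--\ref{secproof}. It does not use the asymptotics of $\gamma_n$. Instead, these drop out at the end, together with the following consequence of the theorem.

\begin{corollary}[{\cite[Cor. 2.2]{MD}}]\label{strong}
As $n\to\infty$, we have $v(0)\gamma_n=\sqrt{n}\,(1+O(1/n))$ and, for each $r>\rho_w$,
\[
\frac{p_n(z)}{\sqrt{n}\,z^n}=v^*(z)+O(1/n)\quad\text{uniformly for } |z|\geq r.
\]
\end{corollary}

\section{An example}

Formula \eqref{defH} can be used to compute $H_n$. Take $s=0$ and $v(z)=1-bz$, $0<b<1$. Then $\langle z^j,z^k\rangle_w$ equals $-b/(j+2)$ for $k=j+1$ and vanishes for $k>j+1$. Only two terms of the series in \eqref{defPhi} survive, and we find
\[
\Phi_n(\zeta)=\frac{\zeta^n}{\gamma_n}-\frac{b\gamma_n\zeta^{n+1}}{n+2},\qquad
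H_n(\zeta)=\left(1-\frac{\gamma_n^2}{n+2}\right)\frac{b\zeta}{1-b\zeta}.
\]
By the Cauchy--Schwarz inequality,
\[
\frac{\gamma_n}{n+1}=\int_\D p_n(z)\,\cj{z^nv(z)}\,d\sigma(z)\leq\frac{1}{\sqrt{n+1}}.
\]
Thus $\gamma_n^2\leq n+1$ and $|H_n(\zeta)|\geq b|\zeta|/(2n+4)$, so the order $1/n$ in \eqref{boundH} is attained.

\section{Reproducing kernel}\label{seckernel}

The following lemma is all that we need to know about the form of $K_h$. It is contained in \cite[Thm. 1.1]{MDkernel}. To keep the paper self-contained we include a proof, which is based on Green's formula, like those in \cite{MS} and \cite{MDkernel}. Put
\[
\beta(t):=\sum_{k=1}^s\frac{m_k}{2}\left(\frac{1}{t-a_k}+\frac{\cj{a}_k}{1-\cj{a}_kt}\right),
\]
so that $\partial h/\partial\cj{t}=\cj{\beta}h$ away from the points $a_k$, and $\beta q$ is analytic on $\cj{\D}$.

\begin{lemma}\label{kernel}
For $|z|<1<|\zeta|$,
\begin{align}\label{formofL}
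q(\zeta)L(z,\zeta)=\frac{q(z)}{(\zeta-z)^2}+\frac{(q'+\beta q)(z)}{\zeta-z}+P(z,\zeta),
\end{align}
where $P$ is a polynomial in $\zeta$ whose coefficients are analytic in $z\in\D$.
\end{lemma}

\begin{proof}
Let $f=\sum f_jt^j$ and $g=\sum g_jt^j$ be polynomials, with $g$ divisible by $q$. Since $h=1$ on $\T$, Green's formula gives
\[
\langle f,g'+\beta g\rangle_h=\int_\D\frac{\partial}{\partial\cj{t}}\left(f\cj{g}h\right)d\sigma=\frac{1}{2\pi i}\int_\T f\cj{g}\,dt=\sum_{j\geq 0}f_j\cj{g_{j+1}}.
\]
(We first remove a disk of radius $\epsilon$ about each $a_k$. Its boundary contributes $O(\epsilon^{m_k+2})$, which tends to zero with $\epsilon$.) By density, the first and last members are equal for every $f\in A^2_h$.

Take $f=K_h(\cdot,z)$, so that $L(z,\zeta)=\sum_{j\geq0}\cj{f_j}\,\zeta^{-j-2}$. After conjugation, the identity says that $(g'+\beta g)(z)$ is the coefficient of $\zeta^{-1}$ in $g(\zeta)L(z,\zeta)$. With $g(t)=t^\ell q(t)$, $\ell\geq 0$, we learn that the coefficient of $\zeta^{-\ell-1}$ in $q(\zeta)L(z,\zeta)$ is
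\[
\ell z^{\ell-1}q(z)+z^\ell(q'+\beta q)(z).
\]
Hence the negative powers of $\zeta$ add up to the two fractions in \eqref{formofL}. The finitely many remaining terms form $P$, and each $\cj{f_j}$ is analytic in $z$.
\end{proof}

We can now recover $p_n$ from its Cauchy transform.

\begin{proposition}\label{inversion}
If $\rho_w<r<1$ and $|z|<r$, then
\begin{align}\label{inversionformula}
v(z)p_n(z)=\frac{1}{2\pi i}\int_{|\zeta|=r}v^*(\zeta)L(z,\zeta)\,\zeta\,\Phi_n(\zeta)\,d\zeta.
\end{align}
\end{proposition}

\begin{proof}
For $0<|t|<1$, we have
\[
\frac{K_h(z,t)}{\cj{v(t)}}=\frac{v^*(1/\cj{t})\,L(z,1/\cj{t})}{\cj{t}^{\,2}}=\frac{1}{2\pi i}\int_{|\zeta|=r}\frac{v^*(\zeta)L(z,\zeta)\,\zeta}{1-\zeta\cj{t}}\,d\zeta.
\]
The first equality is the definition of $v^*$ and $L$. The second is the residue theorem in $|\zeta|\geq r$, where the integrand is analytic except at $1/\cj{t}$ and is $O(\zeta^{-2})$ at infinity.

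Multiply by $p_n(t)w(t)$ and integrate over $\D$. Since $w/\cj{v}=vh$, the left-hand side becomes $v(z)p_n(z)$, by \eqref{reproducing}. On the right-hand side $|1-\zeta\cj{t}|\geq 1-r$, so the two integrations may be interchanged, and \eqref{inversionformula} follows.
\end{proof}

\section{Preliminary results}

\subsection{An approximation to the Faber polynomials}

Fix $\rho\in(0,1)$ so close to $1$ that $|a_k|<\rho$ for all $k$, and that $v^*$ is analytic and zero-free on $\rho\leq|z|\leq\infty$. Then
\[
v^*(z)=\sum_{j=0}^\infty c_jz^{-j},\qquad c_0=\frac{1}{v(0)},\qquad M:=\sum_{j=0}^\infty|c_j|\rho^{-j}<\infty.
\]
The Faber polynomial $F_k$ is the polynomial part of $z^kv^*(z)$, that is,
\[
F_k(z):=\sum_{j=0}^kc_jz^{k-j}.
\]

Let $R$ be the annulus $\rho\leq|z|\leq 1$. The function $u:=w|v^*|^2$ is smooth and positive on $R$, and it equals $1$ on $\T$. We compare $F_k$ with
\[
G_k(z):=\begin{cases}z^kv^*(z)/u(z),& z\in R,\\ 0,& |z|<\rho.\end{cases}
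\]
The reason for this choice is that $\cj{G_k}\,w=\cj{z}^k/v^*$ on $R$. The Laurent series of $p_n/v^*$ converges uniformly on $R$ and consists of $v(0)\gamma_nz^n$ and lower powers of $z$. Since distinct powers of $z$ are orthogonal over $R$,
\begin{align}\label{exact}
\langle p_n,G_k\rangle_w=\int_R\frac{p_n(z)}{v^*(z)}\,\cj{z}^k\,d\sigma(z)=\begin{cases}0,& k>n,\\ v(0)\gamma_nI_n,& k=n,\end{cases}
\end{align}
where
\[
I_n:=\int_R|z|^{2n}d\sigma(z)=\frac{1-\rho^{2n+2}}{n+1}.
\]

\begin{lemma}\label{approx}
There is a constant $C_1$ such that
\[
\|F_k-G_k\|_w\leq C_1(k+1)^{-3/2},\quad k\geq 0.
\]
\end{lemma}

\begin{proof}
For $|z|<\rho$, we have $|F_k-G_k|=|F_k|\leq M\rho^k$. For $z\in R$,
\[
|F_k-G_k|\leq\sum_{j>k}|c_j|\rho^{k-j}+|z^kv^*|\left|1-\frac1u\right|\leq M\rho^k+M'|z|^k(1-|z|^2)
\]
with $M'$ independent of $k$, because $1-1/u$ is smooth on $R$ and vanishes on $\T$. The lemma follows, since $w$ is integrable over $\D$ and bounded on $R$, and
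\[
\int_\D|z|^{2k}(1-|z|^2)^2d\sigma(z)=\frac{2}{(k+1)(k+2)(k+3)}.\qedhere
\]
\end{proof}

\subsection{Bounds for $\gamma_n$ and $\langle p_n,F_k\rangle_w$}

\begin{proposition}\label{bounds}
There is a constant $C_2$ such that for all $k>n\geq 0$,
\[
|\langle p_n,F_k\rangle_w|\leq C_1(k+1)^{-3/2},\qquad v(0)\gamma_n\leq C_2(n+1)^{1/2}.
\]
\end{proposition}

\begin{proof}
By \eqref{exact} and the Cauchy--Schwarz inequality,
\[
|\langle p_n,F_k\rangle_w|=|\langle p_n,F_k-G_k\rangle_w|\leq\|F_k-G_k\|_w,
\]
so Lemma \ref{approx} gives the first bound. In the same way,
\[
v(0)\gamma_nI_n\leq\|G_n\|_w=\left(\int_R\frac{|z|^{2n}}{u(z)}\,d\sigma(z)\right)^{1/2}\leq\left(\frac{I_n}{\min_Ru}\right)^{1/2},
\]
and the second bound follows from $I_n\geq(1-\rho^2)/(n+1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Multiplying the series \eqref{defPhi} by $1/v(\zeta)=\sum_{j\geq0}\cj{c_j}\,\zeta^j$, we get
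\[
\frac{\Phi_n(\zeta)}{v(\zeta)}=\sum_{k=0}^\infty\langle p_n,F_k\rangle_w\,\zeta^k,\quad \zeta\in\D.
\]
By orthonormality, $\langle p_n,F_k\rangle_w=0$ for $k<n$, while $\langle p_n,F_n\rangle_w=1/(v(0)\gamma_n)$. The function defined by \eqref{defH} is therefore
\begin{align}\label{seriesH}
H_n(\zeta)=v(0)\gamma_n\sum_{j=1}^\infty\langle p_n,F_{n+j}\rangle_w\,\zeta^j.
\end{align}
It is analytic in $\D$ and vanishes at the origin. By Proposition \ref{bounds}, each of its Taylor coefficients has modulus at most $C_1C_2/(n+1)$. This proves \eqref{boundH}, and with it i). To obtain ii), multiply \eqref{inversionformula} by $v(0)\gamma_n/v(z)$ and substitute
\[
v(0)\gamma_n\Phi_n(\zeta)=\zeta^nv(\zeta)(1+H_n(\zeta)).
\]
The theorem is proved.\qed

\begin{proof}[Proof of Corollary \ref{strong}]
By \eqref{exact}, Lemma \ref{approx} and Proposition \ref{bounds},
\[
1-v(0)^2\gamma_n^2I_n=v(0)\gamma_n\langle p_n,F_n-G_n\rangle_w=O(1/n),
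\]
which is the statement about $\gamma_n$.

For the rest we argue as in \cite{MD}. By the maximum principle, it is enough to treat a circle $|z|=r$ with $\rho_w<r<1$. Apply \eqref{representation} with a slightly larger radius, and shrink the contour to $|\zeta|=\mu$, where $\rho_w<\mu<r$. If $E_n(\zeta):=(vv^*/q)(\zeta)\,\zeta^{n+1}(1+H_n(\zeta))$, then \eqref{formofL} gives, uniformly on $|z|=r$,
\begin{align*}
v(0)\gamma_nv(z)p_n(z)&=q(z)E_n'(z)+(q'+\beta q)(z)E_n(z)+O(\mu^n)\\
&=nz^n(vv^*)(z)+O(r^n),
\end{align*}
because $H_n$ and $H_n'$ are $O(1/n)$ there. It remains to divide by $v(0)\gamma_nv(z)\sqrt{n}\,z^n$.
\end{proof}

We note finally that \eqref{seriesH} solves the recursion of \cite{MD} in closed form. That recursion inverts the triangular matrix $(\alpha_{j,k})$ in which $\cj{\alpha_{j,k}}$ is the coefficient of $z^j$ in $p_k/v^*$. Since $F_j/v^*=z^j+O(1/z)$ at infinity, we have $p_k=\sum_{j=0}^k\cj{\alpha_{j,k}}F_j$, and so $\sum_j\langle p_n,F_j\rangle_w\,\alpha_{j,k}=\delta_{n,k}$. The inverse matrix is thus $(\langle p_n,F_j\rangle_w)$, and the two proofs produce the same functions $H_n$.

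\end{document}
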